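\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\nbar}{\bar{\mathfrak{n}}}
\newcommand{\tor}{\mathfrak{g}_{\mathrm{tor}}}
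\newcommand{\aff}{\mathfrak{g}_{\mathrm{aff}}}
\newcommand{\affnbar}{\bar{\mathfrak{n}}_{\mathrm{aff}}}
\newcommand{\glob}{W_{\mathrm{glob}}}
\newcommand{\loc}{W_{\mathrm{loc}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Weyl modules of arbitrary level for toroidal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We realize the global Weyl modules of a toroidal Lie algebra by vertex operators, for every type and every dominant integral highest weight, and prove that they are free over their endomorphism rings.
It follows that the character of any local Weyl module is a product of characters of fundamental ones.
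We also give fermionic formulas for the graded character of the graded local Weyl module and for its decomposition over the affine Lie algebra.
All results but the last hold with the affine Cartan matrix replaced by any symmetrizable one.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Weyl modules, introduced by Chari-Pressley \cite{CP}, are the universal integrable highest weight modules over the loop algebra of a simple Lie algebra $\frg$.
The basic structure theorem says that a global Weyl module is free over its endomorphism ring.
Thus the character of a local Weyl module does not depend on the spectral parameters, and it is a product of characters attached to fundamental weights.
Proofs of this theorem go through explicit bases, Demazure modules or crystal bases \cite{CP,CLo,FoLi,BN,N}.

The next case is the toroidal Lie algebra $\tor$, in which the affine Lie algebra $\aff$ takes the role of $\frg$.
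Following earlier work of Chari-Le \cite{CLe} on a quotient of $\tor$, Kodera \cite{Ko} defined a global Weyl module $\glob(\Lambda)$ over $\tor$ for each dominant integral weight $\Lambda$ of $\aff$.
He also defined a graded local Weyl module $W(\Lambda)$ over a current subalgebra $\tor^+$.
For the basic level one weight $\Lambda_0$, he identified $\glob(\Lambda_0)$ with an $\mathrm{SL}_2(\bbZ)$-twist of a vertex representation and obtained
\begin{equation}\label{eq:Kodera}
	\ch_q W(\Lambda_0) = \ch L(\Lambda_0) \prod_{n>0} \frac{1}{1-p^n q}.
\end{equation}
Here $L(\Lambda_0)$ is the basic $\aff$-module, $p=e^{-\delta}$, and $q$ records the grading.
This has been extended to more variables \cite{MPS} and to twisted algebras \cite{PS}, again at level one.
To our knowledge, neither the freeness nor the characters were known at higher level.
In this article we settle both questions for all $\frg$ and all $\Lambda$.

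\subsection{Outline}

Write $\Lambda=\sum_i \lambda_i\Lambda_i$.
The endomorphism ring of $\glob(\Lambda)$ is the ring $A(\Lambda)$ of Laurent polynomials in $z_{i,1},\ldots,z_{i,\lambda_i}$ which are symmetric for each $i$.
Section~\ref{sec:prelim} fixes notation and introduces a fermionic sum $r(\Lambda;q)$, see (\ref{eq:r}).

In Section~\ref{sec:Weyl}, we recall the Weyl modules.
We then induce $W(\Lambda)$ to a larger module $\tW(\Lambda)$, on which the lowering operators of all degrees act, and bound its character from above.
Passing to $\tW(\Lambda)$ is the key step.
Its matrix coefficients are subject to no condition at infinity, which makes it possible to attain the bound by explicit functions.
The character of $W(\Lambda)$ is then recovered by a division.

In Section~\ref{sec:vertex}, we construct a lattice vertex representation $\bbV(\Lambda)$ and show that the bound is attained.
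Expanding $s$ around a variable $z$ turns $\bbV(\Lambda)$ into a $\tor$-module $\bbV(\Lambda)[z^{\pm1}]$.
The main theorem is the following.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro1}
Let $\frg$ be any simple Lie algebra and $\Lambda$ any dominant integral weight of $\aff$.
Then $\glob(\Lambda)$ is isomorphic to the $\tor$-submodule of
\[
	\bigotimes_{i}\bigotimes_{m=1}^{\lambda_i} \bbV(\Lambda_i)[z_{i,m}^{\pm1}]
\]
generated by the tensor product of the vacuum vectors.
Each of its weight spaces is a free $A(\Lambda)$-module of finite rank.
\end{thm}

\begin{thm}[Theorem~\ref{thm:graded}, Corollary~\ref{cor:character}]\label{thm:intro2}
The module $W(\Lambda)$ is isomorphic to the $\tor^+$-submodule of $\bbV(\Lambda)$ generated by the vacuum vector.
We have
\[
	\ch_q W(\Lambda) = e^{\Lambda}\,\frac{r(\Lambda;q)}{r(0;q)}, \qquad
	\ch \loc(\Lambda,\mathbf{a}) = \prod_i \bigl(\ch W(\Lambda_i)\bigr)^{\lambda_i}
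\]
for every maximal ideal $\mathbf{a}$ of $A(\Lambda)$.
\end{thm}

The proofs use only a presentation of $\tor$, so we give them for an arbitrary symmetrizable generalized Cartan matrix.
In Section~\ref{sec:mult}, we return to $\tor$ and prove the higher level version of (\ref{eq:Kodera}).

\begin{thm}[Theorem~\ref{thm:mult}]\label{thm:intro3}
We have
\[
	\ch_q W(\Lambda) = \prod_{n>0}(1-p^n) \sum_{\Lambda-\beta\ \mathrm{dominant}} M(\Lambda,\beta;q)\, \ch L(\Lambda-\beta),
\]
where $M(\Lambda,\beta;q)$ is the sum of products of Gaussian binomial coefficients defined in (\ref{eq:M}).
\end{thm}

\subsection{Related works}

The description of a dual space by rational functions, filtered by specializations, is due to Feigin-Stoyanovsky \cite{FS}.
Georgiev \cite{G} proved the independence of the corresponding quasi-particle monomials by using tensor products of level one modules; see \cite{B,BK} for other finite types.
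Sections~\ref{subsec:upper} and \ref{subsec:lower} adapt these ideas.
For Cartan matrices of finite ADE type, the embedding in Theorem~\ref{thm:intro2} is the Demazure realization of Fourier-Littelmann \cite{FoLi}.

For symmetric Cartan matrices, the ratio $r(\Lambda;q)/r(0;q)$ is Hausel's generating function for the Betti numbers of quiver varieties \cite{H}.
Hence we obtain Corollary~\ref{cor:quiver}, which is due to Kodera-Naoi \cite{KN} in finite type.
The denominator is Hua's series.
It has recently appeared in Hilbert series of quantized zastava and shuffle algebras \cite{MW}.

The form $M$ is that of \cite{HKOTY}, written for an affine Cartan matrix.
In finite type, Ardonne-Kedem \cite{AK} showed that it bounds the multiplicities, and Di Francesco-Kedem \cite{DK1,DK2} removed the restriction in the sum by using the polynomiality of the $Q$-system.
Section~\ref{sec:mult} follows their strategy, with proofs valid in our setting, and uses an identity found by Mozgovoy \cite{Mo} in the symmetric case.
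The factor $\prod_{n>0}(1-p^n)$ has no counterpart in finite type and comes from the center of $\tor$.

Our realization does not involve the $\mathrm{SL}_2(\bbZ)$-action, and our proofs do not use the main theorem of \cite{Ko}.
The two realizations are combined in Remark~\ref{rem:Kodera}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Toroidal Lie algebras}

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix.
Let $\frH$ be the Cartan subalgebra of its Kac-Moody algebra, with simple roots $\alpha_i$ and coroots $h_i$, so that $a_{ij}=\langle h_i,\alpha_j\rangle$.
Put $Q_+=\sum_i\bbZ_{\geq0}\alpha_i$ and fix fundamental weights $\Lambda_i$.
Throughout,
\[
	\Lambda=\sum_{i\in I}\lambda_i\Lambda_i, \qquad \lambda_i\in\bbZ_{\geq0}.
\]
Choose $d_i>0$ with $1/d_i\in\bbZ$ such that the matrix $\kappa_{ij}=a_{ij}/d_j$ is symmetric.

\begin{dfn}
The Lie algebra $\frt$ is generated by the abelian Lie algebra $\frH\oplus\bbC d_s$, a central element $c_s$, and elements $e_{i,k},f_{i,k},h_{i,k}$ ($i\in I$, $k\in\bbZ$).
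These elements have $\frH$-weights $\alpha_i,-\alpha_i,0$ respectively and $\ad d_s$-eigenvalue $k$, which we call the degree.
The remaining relations are $h_{i,0}=h_i$ and
\begin{gather*}
	[h_{i,k},h_{j,l}]=\kappa_{ij}k\delta_{k+l,0}c_s,\qquad
	[e_{i,k},f_{j,l}]=\delta_{ij}\bigl(h_{i,k+l}+d_i^{-1}k\delta_{k+l,0}c_s\bigr),\\
	[h_{i,k},e_{j,l}]=a_{ij}e_{j,k+l},\qquad [h_{i,k},f_{j,l}]=-a_{ij}f_{j,k+l},\\
	[e_{i,k},e_{i,l}]=[f_{i,k},f_{i,l}]=0,\\
	(\ad e_{i,0})^{1-a_{ij}}e_{j,k}=(\ad f_{i,0})^{1-a_{ij}}f_{j,k}=0\quad(i\neq j).
\end{gather*}
\end{dfn}

We use the following subalgebras.
The generators other than $d_s$ generate $\frt'$.
The space $\frH$ and the $e_{i,k},f_{i,k},h_{i,k}$ with $k\geq0$ generate $\frt^+$.
All the $f_{i,k}$ generate $\nbar$, and those with $k\geq0$ generate $\nbar^+$.
For $X\in\{e,f,h\}$ and a Laurent polynomial $g=\sum_k g_ks^k$, we put
\[
	X_i(u)=\sum_{k\in\bbZ}X_{i,k}u^{-k-1},\qquad X_i[g]=\sum_k g_kX_{i,k}.
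\]

By the \emph{toroidal case} we mean that $(a_{ij})$ is the Cartan matrix of
$\aff=\frg\otimes\bbC[t^{\pm1}]\oplus\bbC c_t\oplus\bbC d_t$,
that $d_i=1$ for long roots, and that $\langle d_t,\Lambda_i\rangle=0$.
In this case $\frt$ is the toroidal Lie algebra $\tor$, that is, the universal central extension of $\frg\otimes\bbC[s^{\pm1},t^{\pm1}]$ with $d_s$ and $d_t$ adjoined \cite[Proposition~3.5]{MEY}.
Moreover $\frt^+$ is the algebra $\tor^+$ of \cite{Ko}.
Let $\affnbar$ be the negative nilpotent part of $\aff$ and $\delta$ the null root.
By \cite[Section~2.3]{Ko},
\begin{equation}\label{eq:nbar}
\begin{split}
	\nbar&=\affnbar\otimes\bbC[s^{\pm1}]\oplus\bigoplus_{k\in\bbZ,\ l\geq1}\bbC c(k,-l),\\
	\nbar^+&=\affnbar\otimes\bbC[s]\oplus\bigoplus_{k\geq1,\ l\geq1}\bbC c(k,-l),
\end{split}
\end{equation}
where $c(k,-l)$ is central in $\frt'$ and has degree $k$ and weight $-l\delta$.
The Cartan matrix is arbitrary until Section~\ref{sec:mult}.

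\subsection{Relations in rank one}

Let $\mathsf{e}_k,\mathsf{f}_k,\mathsf{h}_k$ be the standard basis of $\fsl_2\otimes\bbC[s]$ or of $\fsl_2\otimes\bbC[s^{\pm1}]$.

\begin{lem}[\cite{CP} Proposition~1.1, Lemma~1.3]\label{lem:rankone}
Let $v$ be a vector in a module over one of these Lie algebras.
Assume $\mathsf{e}_kv=0$ for all $k$, $\mathsf{h}_0v=nv$ with $n\in\bbZ_{\geq0}$, and $\mathsf{f}_0^{n+1}v=0$.
\begin{enumerate}
\item[(i)] Polynomials in the $\mathsf{h}_k$ act on $v$ through the ring of symmetric (Laurent) polynomials in $z_1,\ldots,z_n$, via $\mathsf{h}_k\mapsto\sum_m z_m^k$.
If $\prod_m(s-z_m)=\sum_l\pi_ls^l$, then $\sum_l\mathsf{f}_{k+l}\pi_lv=0$ for all $k$.
\item[(ii)] If moreover $\mathsf{h}_kv=0$ for $k\geq1$, then $(\sum_{k\geq0}\mathsf{f}_ku^{-k-1})^bv$ has a pole of order at most $n$ at $u=0$, for every $b\geq0$.
\end{enumerate}
\end{lem}

Part (ii) is a consequence of Garland's identity, by which the coefficient of $u^{-m-b}$ is a scalar multiple of $\mathsf{e}_1^m\mathsf{f}_0^{m+b}v$.

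Fix $i\neq j$.
The algebra $\fsl_2\otimes\bbC[s]$ acts on $\frt[[w^{\pm1}]]$ by
\begin{equation}\label{eq:adjoint}
	\mathsf{e}_k,\ \mathsf{f}_k,\ \mathsf{h}_k\ \longmapsto\ \ad e_i[(s-w)^k],\ \ad f_i[(s-w)^k],\ \ad h_i[(s-w)^k].
\end{equation}
By the defining relations, the vector $f_j(w)$ satisfies all the assumptions of Lemma~\ref{lem:rankone}~(ii) with $n=-a_{ij}$.

\begin{lem}\label{lem:local}
For $i\neq j$, we have $(u-w)^{-a_{ij}}[f_i(u),f_j(w)]=0$.
\end{lem}

\begin{proof}
Put $Z_k=\Res_u u^k(u-w)^{-a_{ij}}[f_i(u),f_j(w)]$.
Lemma~\ref{lem:rankone}~(ii) with $b=1$ gives $Z_0=0$.
Since $[h_{i,k},Z_0]=-2Z_k-a_{ij}w^kZ_0$, we get $Z_k=0$ for all $k\in\bbZ$.
\end{proof}

\subsection{Characters and fermionic sums}

For a graded weight module $V$, we write $\ch_qV=\sum_{\mu,n}\dim V_\mu[n]\,e^\mu q^n$, and $\ch V$ for the ungraded character.

A \emph{type} is a pair $x=(i,a)\in I\times\bbZ_{>0}$; we call $i$ its color and $a$ its length.
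For $x=(i,a)$ and $y=(j,b)$, put
\[
	B_{xy}=\kappa_{ij}\min(d_ia,d_jb)=
	\begin{cases}
		2\min(a,b)&\text{if } i=j,\\
		-\min(|a_{ji}|a,|a_{ij}|b)&\text{if } i\neq j.
	\end{cases}
\]
A \emph{configuration} is a finitely supported family $\bfm=(m_x)$ of nonnegative integers indexed by types.
We regard it also as an $I$-tuple of partitions, the $i$-th of which has $m_{(i,a)}$ parts equal to $a$.
Put
\[
	\wt\bfm=\sum_{i,a}a\,m_{(i,a)}\alpha_i,\qquad B(\bfm)=\frac12\sum_{x,y}B_{xy}m_xm_y.
\]
For an integer-valued function $\gamma=(\gamma_x)$ on types, put $\gamma\cdot\bfm=\sum_x\gamma_xm_x$ and
\begin{equation}\label{eq:r}
	r(\gamma;q)=\sum_{\bfm}\frac{q^{\gamma\cdot\bfm-B(\bfm)}}{\prod_x(q^{-1})_{m_x}}\,e^{-\wt\bfm},
	\qquad (q)_m=\prod_{k=1}^m(1-q^k).
\end{equation}
The coefficients are rational functions of $q$.
We expand them in $q^{-1}$ when we compare them with characters.
We identify $\Lambda$ with the function $(i,a)\mapsto\lambda_i$.

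The next lemma is a form of the well-known multiplicativity of fermionic sums (cf.\ \cite{HKOTY}).

\begin{lem}\label{lem:multiplicative}
The coefficients of $G_\gamma=r(\gamma;q)/r(0;q)$ are Laurent polynomials in $q$, and $G_{\gamma+\gamma'}=G_\gamma G_{\gamma'}$ holds at $q=1$.
\end{lem}

\begin{proof}
For $x=(i,a)$, let $\epsilon_x$ be the characteristic function of $x$, and let $B_x=(B_{xy})_y$.
Shifting $m_x$ by one in (\ref{eq:r}) gives
\begin{equation}\label{eq:difference}
	G_\gamma-G_{\gamma-\epsilon_x}=q^{\gamma_x-a}e^{-a\alpha_i}G_{\gamma-B_x}.
\end{equation}
The coefficient of $e^{-\beta}$ in $G_\gamma$ depends only on finitely many $\gamma_x$.
By induction on $\hgt\beta$, a family with this property is determined by (\ref{eq:difference}) and its value at $\gamma=0$.
Since $G_0=1$, the same induction proves the first assertion.
At $q=1$, the families $\gamma\mapsto G_{\gamma+\gamma'}$ and $\gamma\mapsto G_\gamma G_{\gamma'}$ both satisfy (\ref{eq:difference}) and agree at $\gamma=0$.
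Hence they coincide.
\end{proof}

\section{Weyl modules}\label{sec:Weyl}

\subsection{Global and local Weyl modules}

\begin{dfn}[cf.\ \cite{CP,Ko}]
The global Weyl module $\glob(\Lambda)$ is the $\frt$-module with one generator $v_\Lambda$ of $\frH$-weight $\Lambda$ and relations
\[
	e_{i,k}v_\Lambda=0,\qquad f_{i,0}^{\lambda_i+1}v_\Lambda=0,\qquad c_sv_\Lambda=d_sv_\Lambda=0.
\]
The $\frt^+$-module $\glob^+(\Lambda)$ is defined likewise, with $k\geq0$ and without the relations for $c_s$ and $d_s$.
It is graded by $\deg v_\Lambda=0$.
\end{dfn}

Put
\[
	A(\Lambda)=\bigotimes_{i}\bbC[z_{i,1}^{\pm1},\ldots,z_{i,\lambda_i}^{\pm1}]^{\mathfrak{S}_{\lambda_i}},\qquad
	A^+(\Lambda)=\bigotimes_{i}\bbC[z_{i,1},\ldots,z_{i,\lambda_i}]^{\mathfrak{S}_{\lambda_i}}.
\]
The operators $f_{i,0}$ are locally nilpotent on both modules.
Therefore $h_{i,k}v_\Lambda$ satisfies the same relations as $v_\Lambda$, apart from the one for $d_s$.
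By Lemma~\ref{lem:rankone}~(i), the ring $A(\Lambda)$ acts on $\glob(\Lambda)$ by $\frt'$-endomorphisms, with $\sum_mz_{i,m}^k$ sending $v_\Lambda$ to $h_{i,k}v_\Lambda$.
In the same way $A^+(\Lambda)$ acts on $\glob^+(\Lambda)$.
The commutation relations give
\[
	\glob(\Lambda)=A(\Lambda)U(\nbar)v_\Lambda,\qquad \glob^+(\Lambda)=A^+(\Lambda)U(\nbar^+)v_\Lambda.
\]

For a maximal ideal $\mathbf{a}$ of $A(\Lambda)$, respectively of $A^+(\Lambda)$, the local Weyl modules are
\[
	\loc(\Lambda,\mathbf{a})=\glob(\Lambda)/\mathbf{a}\glob(\Lambda),\qquad
	\loc^+(\Lambda,\mathbf{a})=\glob^+(\Lambda)/\mathbf{a}\glob^+(\Lambda).
\]
We write $W(\Lambda)$ for $\loc^+(\Lambda,\mathbf{a})$ when $\mathbf{a}$ is the graded maximal ideal.
It is obtained by imposing $h_{i,k}v_\Lambda=0$ for $k\geq1$.
Note that $W(0)=\bbC$.

\subsection{A finiteness property}

In the toroidal case the following is contained in \cite[Section~3.2]{Ko}.

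\begin{prop}\label{prop:finite}
We have $\glob(\Lambda)=A(\Lambda)U(\nbar^+)v_\Lambda$.
The weight spaces of $W(\Lambda)$ are finite-dimensional.
\end{prop}

\begin{proof}
Put $A=A(\Lambda)$ and $\pi(s)=\prod_{i,m}(s-z_{i,m})\in A[s]$.
Extend $g\mapsto f_i[g]$ to $A[s^{\pm1}]$ by $A$-linearity.
We claim that for each $\beta\in Q_+$ there is $N$ such that $f_i[\pi^Ng]$ kills $\glob(\Lambda)_{\Lambda-\beta}$ for all $i$ and $g$.

For $\beta=0$ this is Lemma~\ref{lem:rankone}~(i).
Suppose that $N$ works for a vector $v$, and put $n=\max_{i,j}|a_{ij}|$.
Consider the $A$-linear map on $A[s_1^{\pm1},s_2^{\pm1}]$ given by
\[
	g(s_1)g'(s_2)\mapsto\bigl[f_i[g],f_j[g']\bigr]v.
\]
It kills the ideal generated by $\pi(s_1)^N\pi(s_2)^N$.
By Lemma~\ref{lem:local}, it also kills the ideal generated by $(s_1-s_2)^n$.
The sum of these ideals contains $\pi(s_1)^{2Nn}$.
Hence $2Nn$ works for all the vectors $f_j[g']v$, and the claim follows by induction on $\hgt\beta$.

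The constant term of $\pi$ is invertible in $A$, so $A[s^{\pm1}]=A[s]+\pi^NA[s^{\pm1}]$.
This gives the first assertion by induction on $\hgt\beta$.

The same argument with polynomials applies to $W(\Lambda)$, where $\pi$ becomes a power of $s$.
Thus each weight space of $W(\Lambda)$ is killed by all but finitely many $f_{i,k}$.
The second assertion follows, again by induction on $\hgt\beta$.
\end{proof}

\subsection{Upper bound for the induced module}\label{subsec:upper}

Define a graded $\nbar$-module with weight decomposition by
\[
	\tW(\Lambda)=U(\nbar)\otimes_{U(\nbar^+)}W(\Lambda).
\]
It is generated by $v_\Lambda$.
By the PBW theorem it contains $W(\Lambda)$, and
\begin{equation}\label{eq:PBW}
	\tW(\Lambda)\cong\tW(0)\otimes W(\Lambda)
\end{equation}
as vector spaces graded by weight and degree.

Every vector of $\tW(\Lambda)$ is killed by $f_{i,k}$ for $k\gg0$.
Indeed, this is true for $v_\Lambda$.
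It passes from $v$ to $f_{j,l}v$ by Lemma~\ref{lem:local}, since for given $l,n,N$ and large $k$ we have
\[
	s_1^ks_2^l\in s_1^Ns_2^N\bbC[s_1,s_2]+(s_1-s_2)^n\bbC[s_1^{\pm1},s_2^{\pm1}].
\]
Thus the $f_i(u)$ are mutually local fields on $\tW(\Lambda)$.
As $f_i(u)$ commutes with $f_i(w)$, the powers $f_i(u)^a$ are well-defined fields.

\begin{lem}\label{lem:poles}
Let $x=(i,a)$ and $y=(j,b)$ be types with $i\neq j$.
On $\tW(\Lambda)$ we have:
\begin{enumerate}
\item[(i)] $f_i(u)^av_\Lambda$ has a pole of order at most $\lambda_i$ at $u=0$;
\item[(ii)] $(u-w)^{-B_{xy}}[f_i(u)^a,f_j(w)^b]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), write $f_i(u)$ as the sum of its regular and singular parts, which commute.
Expand the power and apply Lemma~\ref{lem:rankone}~(ii).

For (ii), recall from \cite{L} that mutually local fields generate a vertex algebra $V$ under the $k$-th products $\phi_{(k)}\psi$.
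For $k\geq0$ these are $\Res_u(u-w)^k[\phi(u),\psi(w)]$.
The equality $(u-w)^n[\phi(u),\psi(w)]=0$ holds if and only if $\phi_{(k)}\psi=0$ for all $k\geq n$.

Take $\phi=f_i(\cdot)$ and $\psi=f_j(\cdot)$.
The operators $\phi_{(k)}$ ($k\in\bbZ$) on $V$ commute with each other, and the element $f_i(\cdot)^a$ of $V$ has vertex operator $(\sum_k\phi_{(k)}u^{-k-1})^a$.
For $k\geq0$, the $\phi_{(k)}$ are the operators $\mathsf{f}_k$ of (\ref{eq:adjoint}).
So the argument for (i) shows that $(\sum_k\phi_{(k)}u^{-k-1})^a\psi$ has a pole of order at most $|a_{ij}|$.
This means that $(u-w)^{|a_{ij}|}$ kills $[f_i(u)^a,f_j(w)]$.
Hence $(u-w)^{|a_{ij}|b}$ kills $[f_i(u)^a,f_j(w)^b]$.
By symmetry, so does $(u-w)^{|a_{ji}|a}$.
\end{proof}

Fix $\beta=\sum_in_i\alpha_i\in Q_+$, and put $\calD=\bigoplus_d\bigl(\tW(\Lambda)_{\Lambda-\beta}[d]\bigr)^*$.
Let $\xi\in\calD$ belong to the $d$-th summand.
Take variables $u_{i,1},\ldots,u_{i,n_i}$ of color $i$ for each $i$, and consider the series
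\[
	\Bigl\langle\xi,\ \prod_{i,c}f_i(u_{i,c})\,v_\Lambda\Bigr\rangle
\]
with the factors in any order.
It is homogeneous of degree $-d-\hgt\beta$.
After multiplication by suitable powers of the $u_{i,c}$ and of the differences of variables of distinct colors, it is independent of the order and has no negative exponents.
It is then a polynomial.
So these series are expansions of one rational function $F_\xi$, which is symmetric in the variables of each color and has no pole where two variables of the same color meet.
The linear map $\xi\mapsto F_\xi$ is injective, because $v_\Lambda$ generates $\tW(\Lambda)$.

Let $\bfm$ be a configuration of weight $\beta$.
Divide the variables into groups, called \emph{strings}, so that there are $m_{(i,a)}$ strings consisting of $a$ variables of color $i$.
Number the strings so that those of the same type are consecutive.
Denote the type and the color of a string $\sigma$ by $x(\sigma)$ and $i(\sigma)$.
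Let $\varphi_\bfm$ be the substitution which sets all variables in $\sigma$ equal to a new variable $\zeta_\sigma$.
Put
\[
	\Phi_\bfm=\prod_\sigma\zeta_\sigma^{-\lambda_{i(\sigma)}}\prod_{\sigma<\tau}(\zeta_\sigma-\zeta_\tau)^{B_{x(\sigma)x(\tau)}}.
\]
Let $\calR_\bfm$ be the ring of polynomials in the $\zeta_\sigma$ which are symmetric in the strings of each type.

Order the partitions of each $n_i$ lexicographically, and then order the configurations of weight $\beta$ lexicographically as tuples.
Put
\[
	\calD_\bfm=\{\xi\in\calD\mid\varphi_{\bfm'}F_\xi=0\text{ for all }\bfm'>\bfm\}.
\]
These subspaces filter $\calD$.
The successive quotients are the spaces $\varphi_\bfm(\calD_\bfm)=\{\varphi_\bfm F_\xi\mid\xi\in\calD_\bfm\}$, because the substitution for the smallest configuration only renames the variables.

\begin{prop}\label{prop:upper}
We have $\varphi_\bfm(\calD_\bfm)\subset\Phi_\bfm\calR_\bfm$.
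If $\xi$ has degree $d$ and $\varphi_\bfm F_\xi=\Phi_\bfm g\neq0$, then
\begin{equation}\label{eq:degree}
	d=\Lambda\cdot\bfm-B(\bfm)-\deg g.
\end{equation}
Consequently $\ch_q\tW(\Lambda)\leq e^\Lambda r(\Lambda;q)$ coefficientwise, with equality if all the inclusions are equalities.
\end{prop}

\begin{proof}
Let $\xi\in\calD_\bfm$.
The function $\varphi_\bfm F_\xi$ represents the matrix coefficient of the product of the fields $f_i(\zeta_\sigma)^a$, where $(i,a)=x(\sigma)$.
By Lemma~\ref{lem:poles}, its poles are no worse than those of $\Phi_\bfm$.

Let $\sigma\neq\tau$ be strings of the same color, of lengths $a\geq b$.
Specialize all strings except $\tau$.
We get a function $H$ of $\zeta_\sigma$, of the variables $u_1,\ldots,u_b$ in $\tau$, and of the other $\zeta$'s.
Setting $u_1=\zeta_\sigma$ gives the specialization for the configuration in which the parts $a,b$ are replaced by $a+1,1,\ldots,1$.
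That configuration is greater than $\bfm$, so $H$ vanishes on the hyperplane $u_1=\zeta_\sigma$.
On this hyperplane we therefore have $\partial_{\zeta_\sigma}H+\partial_{u_1}H=0$.
We also have $\partial_{\zeta_\sigma}H=a\,\partial_{u_1}H$ there, by the symmetry of $F_\xi$.
Thus $H$ vanishes to second order.
The same holds for $u_2,\ldots,u_b$, so $\varphi_\bfm F_\xi$ vanishes to order $2b$ along $\zeta_\sigma=\zeta_\tau$.

It follows that $\varphi_\bfm F_\xi/\Phi_\bfm$ is a polynomial.
It lies in $\calR_\bfm$, since both functions are symmetric in the strings of each type.
The degree of $\Phi_\bfm$ is $B(\bfm)-\hgt\beta-\Lambda\cdot\bfm$, which gives (\ref{eq:degree}).
The last assertion follows since the Hilbert series of $\calR_\bfm$ in the variable $q^{-1}$ is $\prod_x(q^{-1})_{m_x}^{-1}$.
\end{proof}

\section{Vertex operator construction and Weyl modules}\label{sec:vertex}

\subsection{Vertex representations}

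Let $L$ be a positive integer.
Let $\Gamma_L$ be the free abelian group with basis $\alpha_{i,r}$ ($i\in I$, $1\leq r\leq L/d_i$).
We call $r$ the \emph{layer}.
Attach the interval $J_{i,r}=[(r-1)d_i,rd_i]$ to $\alpha_{i,r}$, and define a symmetric bilinear form by
\[
	(\alpha_{i,r},\alpha_{j,r'})=\kappa_{ij}\cdot\mathrm{length}(J_{i,r}\cap J_{j,r'}).
\]
The values are integers, since the length lies in $\bbZ d_i+\bbZ d_j$.
They equal $2\delta_{rr'}$ for $i=j$ and are nonpositive for $i\neq j$.
Moreover
\begin{equation}\label{eq:overlap}
	\sum_r(\alpha_{i,r},\alpha_{j,r'})=a_{ij},\qquad
	\sum_{r\leq a}\sum_{r'\leq b}(\alpha_{i,r},\alpha_{j,r'})=B_{(i,a)(j,b)}.
\end{equation}
If the Cartan matrix is symmetric and all $d_i=1$, then $\Gamma_1$ is the root lattice.
In general this construction is an unfolding of the Dynkin diagram.

Choose a bimultiplicative function $\varepsilon\colon\Gamma_L\times\Gamma_L\to\{\pm1\}$ with $\varepsilon(\gamma,\gamma)=(-1)^{(\gamma,\gamma)/2}$, compatibly for all $L$.
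Define a linear form $\tilde\Lambda$ on $\Gamma_L$ by $\tilde\Lambda(\alpha_{i,r})=\lambda_i\delta_{r,1}$.
Put
\[
	\bbV_L(\Lambda)=\bbC[\alpha_{i,r}(-k)\mid k>0]\otimes\bbC[\Gamma_L],\qquad\one=1\otimes e^0,\qquad\bbV(\Lambda)=\bbV_1(\Lambda).
\]
The first factor is the Fock space for the relations $[\gamma(k),\gamma'(l)]=k\delta_{k+l,0}(\gamma,\gamma')$.
On the second factor we have the operators
\[
	e^\gamma\cdot e^\eta=\varepsilon(\gamma,\eta)e^{\gamma+\eta},\qquad
	\gamma(0)e^\eta=\bigl((\gamma,\eta)+\tilde\Lambda(\gamma)\bigr)e^\eta.
\]
Put $\gamma(u)=\sum_k\gamma(k)u^{-k-1}$ and
\[
	Y(\gamma,u)=\exp\Bigl(\sum_{k>0}\frac{\gamma(-k)}{k}u^k\Bigr)\exp\Bigl(-\sum_{k>0}\frac{\gamma(k)}{k}u^{-k}\Bigr)e^\gamma u^{\gamma(0)}.
\]
We use the standard formulas for these operators (see \cite[Chapter~5]{Kac2}); they do not require the form to be nondegenerate:
\begin{itemize}
\item $[\gamma(k),Y(\gamma',u)]=(\gamma,\gamma')u^kY(\gamma',u)$;
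\item $Y(\gamma,u)$ and $Y(\gamma',w)$ commute if $(\gamma,\gamma')\geq0$;
\item if $(\gamma,\gamma)=2$, then $Y(\gamma,u)$, $-Y(-\gamma,u)$, $\gamma(u)$ are the currents of a level one action of $\widehat{\fsl}_2$.
\end{itemize}
We also use
\begin{equation}\label{eq:correlation}
\begin{split}
	Y(-\gamma_1,u_1)\cdots Y(-\gamma_n,u_n)\one
	=\pm&\prod_cu_c^{-\tilde\Lambda(\gamma_c)}\prod_{c<c'}(u_c-u_{c'})^{(\gamma_c,\gamma_{c'})}\\
	&\times\exp\Bigl(-\sum_{k>0}\sum_c\frac{\gamma_c(-k)}{k}u_c^k\Bigr)\otimes e^{-\sum_c\gamma_c}.
\end{split}
\end{equation}

To the vector $\gamma_1(-k_1)\cdots\gamma_n(-k_n)\otimes e^\eta$ we assign the degree
$-\sum_ck_c-(\eta,\eta)/2-\tilde\Lambda(\eta)$.
Its weight is $\Lambda+\bar\eta$, where $\bar\eta$ is the image of $\eta$ under $\alpha_{i,r}\mapsto\alpha_i$.
This defines the actions of $d_s$ and $\frH$.
For $L=1$ and toroidal algebras of type ADE, the next proposition is the construction of \cite{MEY}.

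\begin{prop}\label{prop:vertex}
The formulas $c_s=L$ and
\[
	e_i(u)=\sum_rY(\alpha_{i,r},u),\qquad f_i(u)=-\sum_rY(-\alpha_{i,r},u),\qquad h_i(u)=\sum_r\alpha_{i,r}(u)
\]
make $\bbV_L(\Lambda)$ a $\frt$-module on which $e_{i,0}$ and $f_{i,0}$ are locally nilpotent.
There is a graded $\frt^+$-homomorphism $W(\Lambda)\to\bbV_L(\Lambda)$ with $v_\Lambda\mapsto\one$.
\end{prop}

\begin{proof}
All relations except the Serre relations follow from the three formulas above and (\ref{eq:overlap}), since the color $i$ has $L/d_i$ layers.

The residue of $Y(\pm\alpha_{i,r},u)$ preserves the degree and shifts $\eta$ by $\pm\alpha_{i,r}$.
The degrees of the vectors with lattice part $\eta\pm n\alpha_{i,r}$ tend to $-\infty$ as $n\to\infty$, so this residue is locally nilpotent.
Hence so are $e_{i,0}$ and $f_{i,0}$, which are sums of commuting such operators.
Thus $\bbV_L(\Lambda)$ is a direct sum of finite-dimensional modules over the $\fsl_2$ attached to $i$.

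For $j\neq i$, the operator $e_{j,k}$ commutes with $f_{i,0}$ and has $h_i$-weight $a_{ij}$.
Each of its components in $\Hom(V_1,V_2)$, for two such summands $V_1$ and $V_2$, is therefore killed by $(\ad e_{i,0})^{1-a_{ij}}$.
The relation for $f_{j,k}$ is proved in the same way.

Finally, $e_i(u)\one$ is regular at $u=0$, and $h_{i,k}\one=\delta_{k,0}\lambda_i\one$ for $k\geq0$.
Then $f_{i,0}^{\lambda_i+1}\one=0$ by local nilpotency.
\end{proof}

\subsection{The graded local Weyl module}\label{subsec:lower}

The homomorphism in Proposition~\ref{prop:vertex} extends to an $\nbar$-homomorphism $\iota_L\colon\tW(\Lambda)\to\bbV_L(\Lambda)$.
We keep the notation of Section~\ref{subsec:upper}.

\begin{prop}\label{prop:lower}
Assume $L\geq\hgt\beta$.
For every configuration $\bfm$ of weight $\beta$ and every homogeneous $g\in\calR_\bfm$, there is a homogeneous linear form $\xi'$ on $\bbV_L(\Lambda)$ such that $\xi=\xi'\circ\iota_L$ lies in $\calD_\bfm$ and $\varphi_\bfm F_\xi=\Phi_\bfm g$.
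\end{prop}

\begin{proof}
Put $n_{i,r}=\sum_{a\geq r}m_{(i,a)}$ and $\eta=\sum_{i,r}n_{i,r}\alpha_{i,r}$.
We take $\xi'$ supported on the vectors with lattice part $e^{-\eta}$.
Then $F_\xi$ is a sum over all assignments of layers to the variables such that $n_{i,r}$ variables of color $i$ lie in layer $r$.
The term of an assignment is obtained by applying $\xi'$ to (\ref{eq:correlation}).
Since the $\alpha_{i,r}(-k)$ are free generators of the Fock space, we can choose $\xi'$ so that the exponential contributes any prescribed homogeneous polynomial $\tilde g$ in the power sums
\[
	\mathsf{p}_{i,r,k}=\sum_{u\text{ of color }i\text{ in layer }r}u^k.
\]

A term has no pole where two variables of the same color meet, and it vanishes there if they lie in the same layer.
Hence it survives a specialization $\varphi_{\bfm'}$ only if the variables in each string of $\bfm'$ lie in distinct layers.
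In that case a string of length $a$ has at most $\min(a,k)$ variables in the first $k$ layers.
Therefore
\begin{equation}\label{eq:dominance}
	\sum_a\min(a,k)m_{(i,a)}=\sum_{r\leq k}n_{i,r}\leq\sum_a\min(a,k)m'_{(i,a)}
\end{equation}
for all $i$ and $k$.
This says that each partition in $\bfm'$ is dominated by the corresponding one in $\bfm$, so $\bfm'\leq\bfm$.
Thus $\xi\in\calD_\bfm$.

For $\bfm'=\bfm$, equality holds in (\ref{eq:dominance}).
This forces every string of length $a$ to occupy exactly the layers $1,\ldots,a$.
The surviving assignments differ only by permutations within strings.
They give the same term after specialization, because vertex operators of the same color commute.
By (\ref{eq:overlap}) and the definition of $\tilde\Lambda$, this term is $\pm\Phi_\bfm$ times the value of $\tilde g$ at
\[
	\mathsf{p}_{i,r,k}=\sum_{a\geq r}\ \sum_{x(\sigma)=(i,a)}\zeta_\sigma^k.
\]
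The differences $\mathsf{p}_{i,a,k}-\mathsf{p}_{i,a+1,k}$ generate $\calR_\bfm$.
So a suitable $\tilde g$ gives $\varphi_\bfm F_\xi=\Phi_\bfm g$.
\end{proof}

\begin{thm}\label{thm:graded}
We have an isomorphism $W(\Lambda)\cong U(\frt^+)\one\subset\bbV(\Lambda)$ of graded $\frt^+$-modules.
Moreover
\[
	\ch_q\tW(\Lambda)=e^\Lambda r(\Lambda;q),\qquad\ch_qW(\Lambda)=e^\Lambda\,\frac{r(\Lambda;q)}{r(0;q)}.
\]
\end{thm}

\begin{proof}
The first formula follows from Propositions~\ref{prop:upper} and \ref{prop:lower}.
The second follows from the first and (\ref{eq:PBW}).

By the same two propositions, for $L\geq\hgt\beta$ the forms pulled back by $\iota_L$ span every successive quotient of the filtration of $\calD$.
Hence they span $\calD$, and $\iota_L$ is injective on $W(\Lambda)_{\Lambda-\beta}$.
The basis vectors of $\Gamma_L$ not in $\Gamma_1$ are orthogonal to $\Gamma_1$ and are killed by $\tilde\Lambda$.
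Their fields, applied to vectors of $\bbV_1(\Lambda)\subset\bbV_L(\Lambda)$, are regular at $u=0$.
So $\bbV_1(\Lambda)$ is a $\frt^+$-submodule of $\bbV_L(\Lambda)$, and $\iota_L$ agrees with $\iota_1$ on $W(\Lambda)$.
Thus $\iota_1$ is injective on $W(\Lambda)$.
\end{proof}

Together with Lemma~\ref{lem:multiplicative}, the theorem gives
\begin{equation}\label{eq:product}
	\ch W(\Lambda)=\prod_i\bigl(\ch W(\Lambda_i)\bigr)^{\lambda_i}.
\end{equation}

\subsection{Isomorphisms}

Let $V$ be a graded $\frt^+$-module in which each vector is killed by $e_{i,k},f_{i,k},h_{i,k}$ for $k\gg0$.
On $V[z^{\pm1}]=V\otimes\bbC[z^{\pm1}]$, let $\frH$ act on the first factor and put
\[
	X_{i,k}\mapsto\sum_{n\geq0}\binom{k}{n}X_{i,n}\otimes z^{k-n}\quad(X=e,f,h),\qquad c_s\mapsto0,\qquad d_s\mapsto\deg+z\partial_z.
\]
In other words, $X_i[g(s)]$ acts by $X_i[g(z+s)]$, with $g(z+s)$ expanded in powers of $s$.
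Taylor expansion is a ring homomorphism, so the defining relations of $\frt$ hold.
Put
\[
	\bbT(\Lambda)=\bigotimes_{i\in I}\bigotimes_{m=1}^{\lambda_i}\bbV(\Lambda_i)[z_{i,m}^{\pm1}],
\]
and let $\bfv_\Lambda$ be the tensor product of the vectors $\one\otimes1$.

\begin{thm}\label{thm:main}
The assignment $v_\Lambda\mapsto\bfv_\Lambda$ gives isomorphisms
\[
	\glob(\Lambda)\stackrel{\cong}{\longrightarrow}U(\frt)\bfv_\Lambda,\qquad
	\glob^+(\Lambda)\stackrel{\cong}{\longrightarrow}U(\frt^+)\bfv_\Lambda.
\]
For every $\beta\in Q_+$, the weight spaces $\glob(\Lambda)_{\Lambda-\beta}$ and $\glob^+(\Lambda)_{\Lambda-\beta}$ are free of rank $\dim W(\Lambda)_{\Lambda-\beta}$ over $A(\Lambda)$ and $A^+(\Lambda)$ respectively.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:graded}, the module $\bbT(\Lambda)$ contains $T=\bigotimes_{i,m}W(\Lambda_i)[z_{i,m}^{\pm1}]$.
The vector $\bfv_\Lambda\in T$ satisfies the defining relations of $v_\Lambda$, and $h_{i,k}\bfv_\Lambda=\sum_mz_{i,m}^k\bfv_\Lambda$.
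So we have homomorphisms
\[
	\glob^+(\Lambda)\longrightarrow\glob(\Lambda)\stackrel{\psi}{\longrightarrow}T.
\]
The first is $A^+(\Lambda)$-linear, and $\psi$ is $A(\Lambda)$-linear.

Put $N=\dim W(\Lambda)_{\Lambda-\beta}$.
Lift a homogeneous basis of $W(\Lambda)_{\Lambda-\beta}$ to homogeneous vectors $v_1,\ldots,v_N$ of $\glob^+(\Lambda)_{\Lambda-\beta}$.
By the graded Nakayama lemma, they generate this weight space over $A^+(\Lambda)$.
By Proposition~\ref{prop:finite}, their images generate $\glob(\Lambda)_{\Lambda-\beta}$ over $A(\Lambda)$.
All assertions will follow once we show that their images in $T$ are linearly independent over the Laurent polynomial ring $\bbC[z_{i,m}^{\pm1}]$.

Specialize the $z_{i,m}$ to pairwise distinct nonzero numbers $\omega_{i,m}$.
This gives a $\frt'$-module $T_\omega$ with underlying space $\bigotimes_{i,m}W(\Lambda_i)$.
We claim that $T_\omega=U(\nbar^+)\bfv_\Lambda$.
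The action of $f_j[g]$ on a given vector of $T_\omega$ depends only on finitely many Taylor coefficients of $g$ at the points $\omega_{i,m}$.
These can be prescribed freely for a polynomial $g$.
Hence $U(\nbar^+)\bfv_\Lambda$ is stable under each $f_{j,k}$ ($k\geq0$) acting on a single tensor factor, which proves the claim.

Thus the images of $v_1,\ldots,v_N$ span $(T_\omega)_{\Lambda-\beta}$.
By (\ref{eq:product}) this space has dimension $N$, and $T_{\Lambda-\beta}$ is free of rank $N$ over $\bbC[z_{i,m}^{\pm1}]$.
The determinant of the images of $v_1,\ldots,v_N$ in $T_{\Lambda-\beta}$ does not vanish at $\omega$.
So they are linearly independent.
\end{proof}

\begin{cor}\label{cor:character}
For all maximal ideals $\mathbf{a}$ of $A(\Lambda)$ and $\mathbf{a}'$ of $A^+(\Lambda)$, we have
\[
	\ch\loc(\Lambda,\mathbf{a})=\ch\loc^+(\Lambda,\mathbf{a}')=\prod_i\bigl(\ch W(\Lambda_i)\bigr)^{\lambda_i}.
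\]
Moreover $\ch_q\glob^+(\Lambda)=\ch_qW(\Lambda)/\prod_i(q)_{\lambda_i}$, and the natural map
\[
	\glob(\Lambda)\longrightarrow\bigotimes_i\glob(\Lambda_i)^{\otimes\lambda_i}
\]
is injective.
\end{cor}

\begin{proof}
The character formulas follow from the freeness and (\ref{eq:product}).
The injective map $\psi$ factors through the displayed map.
\end{proof}

\begin{rem}\label{rem:Kodera}
In the toroidal case, let $\bbV_{\mathrm{bas}}$ be the twisted vertex representation which is identified with $\glob(\Lambda_0)$ in \cite{Ko}, and let $\bfv$ be its generator.
Corollary~\ref{cor:character} extends that identification to every level $k$:
\[
	\glob(k\Lambda_0)\cong U(\tor)\,\bfv^{\otimes k}\subset\bbV_{\mathrm{bas}}^{\otimes k}.
\]
\end{rem}

\begin{cor}\label{cor:quiver}
Assume that $(a_{ij})$ is symmetric, for instance that $\frg$ is of type ADE in the toroidal case.
Let $\mathfrak{M}$ be the Nakajima quiver variety with dimension vector $\beta$ and framing $(\lambda_i)$, of complex dimension $2d$.
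Then
\[
	\dim W(\Lambda)_{\Lambda-\beta}[n]=\dim H^{2(d-n)}(\mathfrak{M},\bbC).
\]
\end{cor}

\begin{proof}
By \cite[Theorem~1]{H}, the polynomial $\sum_k\dim H^{2k}(\mathfrak{M},\bbC)\,q^{d-k}$ is the coefficient of $e^{-\beta}$ in $r(\Lambda;q)/r(0;q)$.
Now apply Theorem~\ref{thm:graded}.
\end{proof}

\section{Decomposition over the affine Lie algebra}\label{sec:mult}

We now assume the toroidal case, and put $p=e^{-\delta}$.
By Theorem~\ref{thm:graded} and Proposition~\ref{prop:vertex}, the module $W(\Lambda)$ is integrable over $\aff$.
Its graded pieces are therefore direct sums of irreducible integrable highest weight modules \cite[Theorem~10.7]{Kac1}.
Define polynomials $K_\beta(q)$ by
\[
	\ch_qW(\Lambda)\prod_{n>0}\frac{1}{1-p^n}=\sum_\beta K_\beta(q)\ch L(\Lambda-\beta).
\]
Here and below, $\beta\in Q_+$ is such that $\mu_i=\langle h_i,\Lambda-\beta\rangle\geq0$ for all $i$.

For a configuration $\bfm$ and $x=(i,a)$, define the vacancy number
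\[
	P_x=\lambda_i-\sum_yB_{xy}m_y.
\]
If $\wt\bfm=\beta$, then $P_{(i,a)}=\mu_i$ for $a\gg0$.
For $P\in\bbZ$ and $m\geq0$, put $\qbinom{P+m}{m}=\prod_{k=1}^m\frac{1-q^{P+k}}{1-q^k}$.
Define
\begin{equation}\label{eq:M}
	M(\Lambda,\beta;q)=\sum_{\substack{\wt\bfm=\beta\\P_x\geq0\text{ for all }x}}q^{B(\bfm)}\prod_x\qbinom{P_x+m_x}{m_x}.
\end{equation}
Let $N(\Lambda,\beta;q)$ be the same sum without the conditions $P_x\geq0$.
We will show that $K_\beta=N\leq M$, and that $M=N$ at $q=1$.

\subsection{Two estimates}

\begin{prop}\label{prop:N}
We have $K_\beta(q)=N(\Lambda,\beta;q)$.
\end{prop}

\begin{proof}
We argue as in \cite{Mo}.
The $q$-binomial theorem gives
\[
	\qbinom{P+m}{m}=\sum_{m'+m''=m}\frac{q^{Pm'}}{(q^{-1})_{m'}(q)_{m''}}.
\]
For $\bfm=\bfm'+\bfm''$, we have $B(\bfm)+\sum_xP_xm'_x=\Lambda\cdot\bfm'-B(\bfm')+B(\bfm'')$.
Hence $N(\Lambda,\beta;q)$ is the coefficient of $e^{\Lambda-\beta}$ in
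\[
	e^\Lambda r(\Lambda;q)\,r(0;q^{-1})=\ch_qW(\Lambda)\cdot r(0;q)\,r(0;q^{-1}).
\]

Put $E(\theta;q)=\sum_m\theta^m/(q^{-1})_m=\prod_{k\geq0}(1-q^{-k}\theta)^{-1}$.
By Theorem~\ref{thm:graded} for $\Lambda=0$ and by (\ref{eq:nbar}),
\[
	r(0;q)=\prod_{\alpha>0}E(q^{-1}e^{-\alpha};q)^{\mult\alpha}\prod_{n>0}E(p^n;q),
\]
where $\alpha$ runs over the positive roots of $\aff$.
Euler's identities give
\[
	E(q^{-1}\theta;q)E(q\theta;q^{-1})=1-\theta,\qquad E(\theta;q)E(\theta;q^{-1})=(1-\theta)^{-1}
\]
in $\mathbb{Q}(q)[[\theta]]$.
Therefore
\[
	r(0;q)\,r(0;q^{-1})=\prod_{\alpha>0}(1-e^{-\alpha})^{\mult\alpha}\prod_{n>0}\frac1{1-p^n}.
\]
By the Weyl-Kac formula, the only dominant weight occurring in $\ch L(\nu)\prod_{\alpha>0}(1-e^{-\alpha})^{\mult\alpha}$ is $\nu$, and it has coefficient one.
This proves the assertion.
\end{proof}

\begin{prop}\label{prop:M}
We have $K_\beta(q)\leq M(\Lambda,\beta;q)$ coefficientwise.
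\end{prop}

\begin{proof}
Let $\nbar^{<0}$ be the part of $\nbar$ of negative degree, and let $\mathfrak{z}$ be the span of the $c(0,-l)$ with $l\geq1$.
By (\ref{eq:nbar}) we have $\nbar=\nbar^{<0}\oplus\mathfrak{z}\oplus\nbar^+$.
Since $\affnbar$ normalizes $\nbar^{<0}$, the PBW theorem gives
\[
	\tW(\Lambda)/(\nbar^{<0}+\affnbar)\tW(\Lambda)\cong S(\mathfrak{z})\otimes W(\Lambda)/\affnbar W(\Lambda).
\]
The weight space of weight $\Lambda-\beta$ in this quotient has graded dimension $K_\beta(q)$.
Its dual is a subspace $\calD'\subset\calD$, whose elements vanish on $f_{i,k}\tW(\Lambda)$ for all $k\leq0$.

Let $\xi\in\calD'\cap\calD_\bfm$ and write $\varphi_\bfm F_\xi=\Phi_\bfm g$.
Take a string $\sigma$ of type $x=(i,a)$, and place $f_i(\zeta_\sigma)^a$ leftmost in the matrix coefficient.
Only products of modes $f_{i,k}$ with $k\geq1$ contribute, so $\Phi_\bfm g$ has degree at most $-2a$ in $\zeta_\sigma$.
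The degree of $\Phi_\bfm$ in $\zeta_\sigma$ is $-P_x-2a$.
Hence $g$ has degree at most $P_x$ in $\zeta_\sigma$.

If $g\neq0$, then $P_x\geq0$ whenever $m_x>0$.
This implies $P_x\geq0$ for all $x$.
Indeed, with $P_{(i,0)}=\lambda_i$, the definition of $B_{xy}$ gives
\[
	2P_{(i,a)}-P_{(i,a-1)}-P_{(i,a+1)}\geq-2m_{(i,a)}.
\]
If $\min_aP_{(i,a)}$ were negative, the largest $a$ attaining it would have $m_{(i,a)}>0$, a contradiction.

By (\ref{eq:degree}), the degree of $\xi$ is $B(\bfm)+\sum_xP_xm_x-\deg g$.
Symmetric polynomials in $m$ variables of degree at most $P$ in each variable have Hilbert series $\qbinom{P+m}{m}$, which is palindromic of degree $Pm$.
Summing over the successive quotients of the filtration $\calD'\cap\calD_\bfm$, we obtain the inequality.
\end{proof}

\subsection{Polynomiality}

For $x=(i,a)$ put $\ell(x)=d_ia$.
Fix a total order $\prec$ on the types such that $\ell(x)<\ell(y)$ implies $x\prec y$.
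For $x=(i,a)$ and $y=(j,b)$, define the integer
\[
	C_{xy}=a_{ij}b-B_{xy}=\kappa_{ij}\bigl(\ell(y)-\ell(x)\bigr)_+,
\]
where $(\cdot)_+$ denotes the positive part.
It vanishes unless $\ell(x)<\ell(y)$.
For configurations of weight $\beta$ we have
\begin{equation}\label{eq:triangular}
	P_x=\mu_i+\sum_{y\succ x}C_{xy}m_y.
\end{equation}

Now fix a color $i$.
We work in $\bbZ[Z^{\pm1}][[T_j\mid j\in I]]$ and in its subring $\calO=\bbZ[Z][[T_j\mid j\in I]]$.
Define $w_y$ for $y=(j,b)$ recursively by
\[
	1-w_y=(T_jZ^{-a_{ij}})^b\prod_{x\prec y}w_x^{-C_{xy}}.
\]
Put $\sQ_b=Z^b\prod_{c<b}w_{(i,c)}^{\,b-c}$ for $b\geq0$.
Then $\sQ_0=1$, $\sQ_1=Z$ and $w_{(i,b)}=\sQ_{b+1}\sQ_{b-1}\sQ_b^{-2}$.
The next lemma is the polynomiality of the $Q$-system, proved in finite type in \cite{DK1,DK2}.

\begin{lem}\label{lem:polynomial}
We have $\sQ_b\in\calO$ for all $b$, and $w_y$ is a unit of $\calO$ if the color of $y$ is not $i$.
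\end{lem}

\begin{proof}
Let $\prod'$ denote a product over the types of colors other than $i$.
Put $U_b=\prod'_yw_y^{-C_{y,(i,b)}}$ for $b\geq1$, and $U_0=1$.
The definition of $w_{(i,b)}$ reads
\begin{equation}\label{eq:Q}
	\sQ_{b+1}\sQ_{b-1}=\sQ_b^2-T_i^bU_b\qquad(b\geq1).
\end{equation}
For $y=(j,b)$ with $j\neq i$ and for $c\geq1$, put
\[
	E_{c,y}=|\kappa_{ij}|\bigl(d_i-|\ell(y)-d_ic|\bigr)_+\in\bbZ_{\geq0}.
\]
This is the second difference in $c$ of each of the functions $|\kappa_{ij}|(\ell(y)-d_ic)_+$ and $|\kappa_{ij}|(d_ic-\ell(y))_+$.
The first of them takes the value $-a_{ij}b$ at $c=0$.
Therefore
\begin{equation}\label{eq:E}
	1-w_y=T_j^b\prod_{c\geq1}\sQ_c^{E_{c,y}}\ {\prod_x}'w_x^{-C_{xy}},\qquad
	U_{c+1}U_{c-1}=U_c^2\ {\prod_y}'w_y^{E_{c,y}}.
\end{equation}

We prove by induction along $\prec$ that $w_y\in\calO$ if $y$ has a color other than $i$, and that $\sQ_{b+1}\in\calO$ if $y=(i,b)$.
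Note that any $w_y$ lying in $\calO$ is a unit there, since it is $1$ modulo the $T_j$.

Let $y$ have a color other than $i$.
If $E_{c,y}>0$, then $d_i(c-1)<\ell(y)$, so $\sQ_c\in\calO$ by the induction hypothesis.
The first formula in (\ref{eq:E}) then gives $w_y\in\calO$.
It also shows that $w_y\equiv1\pmod{\sQ_c}$ whenever $E_{c,y}>0$.

Let $y=(i,b)$.
By the induction hypothesis, $U_0,\ldots,U_b$ are units of $\calO$ and $\sQ_0,\ldots,\sQ_b\in\calO$.
The case $b=1$ is clear from (\ref{eq:Q}).
For $b\geq2$, we have the following congruences in $\calO$ modulo $\sQ_{b-1}$:
\[
	\sQ_b\sQ_{b-2}\equiv-T_i^{b-1}U_{b-1},\qquad
	\sQ_{b-2}^2\equiv T_i^{b-2}U_{b-2},\qquad
	U_bU_{b-2}\equiv U_{b-1}^2.
\]
The first two come from (\ref{eq:Q}), the second being trivial for $b=2$.
The third comes from (\ref{eq:E}), since $E_{b-1,y'}>0$ implies $\ell(y')<d_ib$.
Together they give
\[
	T_i^{b-2}U_{b-2}\bigl(\sQ_b^2-T_i^bU_b\bigr)\equiv0.
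\]
Since $\sQ_{b-1}$ equals $Z^{b-1}$ modulo the $T_j$, Weierstrass division shows that $\calO/\sQ_{b-1}\calO$ is free over $\bbZ[[T_j\mid j\in I]]$.
So $T_i$ is not a zero divisor on it.
Hence $\sQ_{b-1}$ divides the right-hand side of (\ref{eq:Q}) in $\calO$, and $\sQ_{b+1}\in\calO$.
\end{proof}

\subsection{The fermionic formula}

\begin{prop}\label{prop:MN}
We have $M(\Lambda,\beta;1)=N(\Lambda,\beta;1)$.
\end{prop}

\begin{proof}
Consider the configurations of weight $\beta$ having a negative vacancy number.
Since $\mu_j\geq0$ for all $j$, each of them has a largest type $x_0$ with $P_{x_0}<0$.
Group these configurations according to $x_0$ and the values $(m_y)_{y\succ x_0}$.
By (\ref{eq:triangular}), these data determine $P_y$ for all $y\succeq x_0$.
Hence a group consists of all $(m_x)_{x\preceq x_0}$ of weight
\[
	\beta'=\beta-\sum_{(j,b)\succ x_0}b\,m_{(j,b)}\alpha_j.
\]
It is enough to show that $\Sigma=\sum\prod_{x\preceq x_0}\binom{P_x+m_x}{m_x}$ vanishes, where the sum is over one group.

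Write $x_0=(i,a)$ and $P=P_{x_0}$, and use the notation of Lemma~\ref{lem:polynomial} for this color $i$.
For $x\preceq x_0$ of color $j$, put $\tilde P_x=\mu_j+\sum_{y\succ x_0}C_{xy}m_y$.
We form the generating series of the sums $\Sigma$ over all weights $\beta'$, keeping the $\tilde P_x$ fixed.
We sum over the $m_x$ in increasing order of $x$, using (\ref{eq:triangular}) and the identity $\sum_m\binom{k+m}{m}\theta^m=(1-\theta)^{-1-k}$ for $k\in\bbZ$.
We find that $\Sigma$ is the coefficient of $T^{\beta'}Z^{-\langle h_i,\beta'\rangle}$ in
\begin{equation}\label{eq:generating}
	\prod_{x\preceq x_0}w_x^{-1-\tilde P_x}.
\end{equation}
Here $T^{\beta'}=\prod_jT_j^{n'_j}$ for $\beta'=\sum_jn'_j\alpha_j$.

Put $n=\sum_{(j,b)\succ x_0}a_{ji}m_{(j,b)}$.
The definitions of $B_{xy}$ and $C_{xy}$ give
\[
	\tilde P_{(i,c)}=P+(a-c)n\quad(c\leq a),\qquad
	P=\lambda_i-\langle h_i,\beta'\rangle-an,\qquad
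	P_{(i,a+1)}\leq P-n.
\]
For the last one, note that $B_{(i,a+1),y}-B_{(i,a),y}$ is zero for $y\preceq x_0$ and is at least $a_{ji}$ for $y=(j,b)\succ x_0$.
By the first equality, the factors of color $i$ in (\ref{eq:generating}) multiply to
\[
	Z^{1+P+an}\,\sQ_{a+1}^{-1-P}\,\sQ_a^{1+P-n}.
\]
The exponents of $\sQ_{a+1}$ and $\sQ_a$ are nonnegative, because $P<0\leq P_{(i,a+1)}$.
By Lemma~\ref{lem:polynomial}, the series (\ref{eq:generating}) lies in $Z^{1+P+an}\calO$.
But $-\langle h_i,\beta'\rangle=P+an-\lambda_i<1+P+an$.
Hence $\Sigma=0$.
\end{proof}

\begin{thm}\label{thm:mult}
In the toroidal case, we have
\[
	\ch_qW(\Lambda)=\prod_{n>0}(1-p^n)\sum_\beta M(\Lambda,\beta;q)\ch L(\Lambda-\beta),
\]
where $\beta$ runs over the elements of $Q_+$ such that $\Lambda-\beta$ is dominant.
\end{thm}

\begin{proof}
The polynomial $M(\Lambda,\beta;q)-K_\beta(q)$ has nonnegative coefficients by Proposition~\ref{prop:M}.
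It vanishes at $q=1$ by Propositions~\ref{prop:N} and \ref{prop:MN}.
Hence it is zero.
\end{proof}

\begin{rem}
Let $\frg=\fsl_2$ and $\Lambda=2\Lambda_0$.
For $\beta=0$, $\alpha_0$, $\delta$, $\alpha_0+\delta$, the polynomial $M(\Lambda,\beta;q)$ equals $1$, $q$, $1+q+q^2$, $2q+q^2+q^3$ respectively.
So the graded multiplicities of the corresponding modules $L(\Lambda-\beta)$ in $W(2\Lambda_0)$ are $1$, $q$, $q+q^2$, $q+q^2+q^3$.
For $\Lambda=\Lambda_0$ and any $\frg$, comparing Theorem~\ref{thm:mult} with (\ref{eq:Kodera}) gives the identity
\[
	\sum_{n\geq0}M(\Lambda_0,n\delta;q)\,p^n=\prod_{n>0}\frac{1}{(1-p^n)(1-p^nq)}.
\]
\end{rem}

\end{document}
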